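\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Sierksma's Conjecture in the Plane\\for a Large Number of Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sierksma conjectured in 1979 that any $(d+1)(q-1)+1$ points in $\R^d$ have at
least $((q-1)!)^d$ Tverberg partitions into $q$ parts. We prove the conjecture
for $d=2$ and all sufficiently large $q$. Thus the minimal number of winding
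partitions in a straight-line drawing of $K_{3q-2}$ is exactly $((q-1)!)^2$.

We reduce to point sets with three large clusters, and color the points
accordingly. A partition into rainbow triangles with a common point almost
always yields one Tverberg partition. A winding number argument shows that
those without a common point yield more than one on average.
\end{abstract}

\section{Introduction}

We begin with a theorem of Tverberg \cite{Tve}, whose planar case is due to
Birch \cite{Bir}.

\begin{theorem}[Tverberg]
Every family $X$ of $(d+1)(q-1)+1$ points in $\R^d$ has a partition into $q$
parts whose convex hulls intersect.
\end{theorem}

Let $T(X)$ be the number of these unordered \emph{Tverberg partitions}.

\subsection{The number of Tverberg partitions}

\begin{conjecture}[Sierksma \cite{Sie}]
$T(X)\ge((q-1)!)^d$.
\end{conjecture}

Equality holds if $X$ has $q-1$ points close to each vertex of a simplex and one
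at its center. There are many other extremal sets; see White \cite{Whi}.

Vu\v ci\'c and \v Zivaljevi\'c \cite{VZ} obtained roughly the square root of the
conjectured bound for primes $q$. This was extended to prime powers by Hell
\cite{He1}, and to all $q$ by Blagojevi\'c and Blagojevi\'c \cite{BB}. The recent
preprint \cite{Asy} gives asymptotically sharp bounds. The exact bound was proved
for seven points in the plane by Hell \cite{He2} (see also Sober\'on \cite{Sob}),
and nine points in $\R^3$ are treated in \cite{Na}. To our knowledge, it was not
known for infinitely many $q$ in any dimension $d\ge2$.

Sch\"oneborn and Ziegler \cite[Sect.~4]{SZ} restated the continuous version of
the conjecture in terms of winding partitions. For $d=2$ these live in drawings
of $K_{3q-2}$, and for a straight-line drawing in general position they are the
Tverberg partitions of the vertex set.

\subsection{The case $d=2$}

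\begin{theorem}\label{main}
There is a $q_0$ such that for all $q\ge q_0$, any $3q-2$ points in $\R^2$ have
at least $((q-1)!)^2$ Tverberg partitions into $q$ parts.
\end{theorem}

We do not estimate $q_0$. Small $q$, curved drawings and dimensions $d\ge3$ are
not covered.

Put $k=q-1$. In Section~\ref{s:far} we show that a counterexample would consist
of three clusters and few further points. We then single out one point, color
the others with three colors, and consider the $k!^2$ partitions into rainbow
triangles. Section~\ref{s:wind} repairs such a partition at each point $y$, so
that all its parts contain $y$. The repairs unbalance the colors, and a winding
number locates a point where the balance is restored. This alone loses a factor
$1-o(1)$. Section~\ref{s:tame} finds the right point to single out, and
Section~\ref{s:exact} shows that the loss is then outweighed by additional
solutions.

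Several ingredients are known. Section~\ref{s:far} uses a weighted form of the
argument of Boros and F\"uredi \cite{BF}, weights as in Gurvits' capacity method
\cite{Gur}, and Birch's triangles. Lemma~\ref{basic} is an elementary relative of
the degree count for rainbow partitions of Blagojevi\'c, Matschke and Ziegler
\cite{BMZ}.

From now on $X\subset\R^2$ has $n=3k+1$ points, $k$ is large, and we assume for a
contradiction that
\begin{equation}\label{few}
T(X)<k!^2 .
\end{equation}
A small perturbation creates no new Tverberg partitions, so we take $X$ generic.
Then each Tverberg partition consists of triangles together with one point or
two crossing segments. Colors are elements of $\Z/3$, the unit vectors of $\Z^3$
are $e_1,e_2,e_3$, and $\one$ is their sum. We write $a\ll b$ if $a$ is chosen
sufficiently small in terms of $b$.

\section{Reduction to three clusters}\label{s:far}

\begin{proposition}\label{clusters}
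Let $\eps_0>0$ and let $k$ be large. There are a point $o$ and sets
$G_1,G_2,G_3\subset X$ of size at least $(1-\eps_0)k$ such that
$\det(g-o,g'-o)>0$ for all $g\in G_j$, $g'\in G_{j+1}$.
\end{proposition}

\begin{proof}
Choose $1/k\ll1/L\ll1/U\ll c\ll\eps_0$. Terms $O(1)$ and $O(n^2)$ may depend on
$U$ and $L$.

\step{Step 1: A point and weights.}
Let $B$ be the set of $u\in[-U,U]^X$ with sum $0$. Give $x\in X$ the weight
$w_x=e^{u_x}$, and let $Q_y(u)=\sum w_aw_bw_{b'}$, summed over the triangles
$abb'$ that contain $y$. Let $\xi$ be uniform in a tiny disc around $0$. For unit
vectors $\nu$ put
\[
Q(y,u)=\mathbb E\,Q_{y+\xi}(u),\qquad
h(y,u,\nu)=\mathbb E\,w\{x:\langle x-y-\xi,\nu\rangle>0\}.
\]
Assume that $0$ is interior to $\conv X$. Let $y$ range over a large disc around
$0$, and $z$ over the unit disc. Assign to $(y,z,u)$ all $(y',z',u')$ such that
$y'$ minimizes $\langle z,\cdot\rangle$, $z'$ is a convex combination of
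minimizers of $h(y,u,\cdot)$, and $u'$ minimizes the convex function $Q(y,\cdot)$
on $B$. Kakutani's theorem gives a fixed point $(y,z,u)$. If $z\ne0$, then $y$ is
on the boundary of the disc and $\langle z,y\rangle<0$. But there all minimizers
have $h=0$, and hence $\langle\nu,y\rangle>0$. So $z=0$.

Put $Q=Q(y,u)$, $h=\min_\nu h(y,u,\nu)$ and $S=w(X)\ge n$, and move $y$ slightly
to a generic point. The smoothing affects only $O(n^2)$ triangles, and at most
two points for each halfplane. So all halfplanes bounded by lines through $y$
weigh at least $h-O(1)$. Since $z=0$, three of them, $H_1,H_2,H_3$, of weight
$h+O(1)$, cover the plane.

\step{Step 2: Two estimates.}
For a directed line through $y$ let $\lambda$ be the weight on its left minus the
weight on its right, and let $\lambda_x$ be the value for the line through $x$.
Counting the triangles that miss $y$ by their first and their last vertex gives
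$Q=S^3/24-\frac18\sum w_x\lambda_x^2+O(n^2)$. Put $D=S-2h$. During a half turn,
$\lambda$ jumps once by $\pm2w_x$ for each $x$. Up to $O(1)$, it stays in
$[-D,D]$ and traverses this interval three times. Hence
$\sum w_x(D^2-\lambda_x^2)\ge\frac32\int_{-D}^D(D^2-\lambda^2)\,d\lambda-O(n^2)$,
that is,
\begin{equation}\label{bf}
Q\ \ge\ S^3/27+\tfrac18(S/3-D)^2(S/3+2D)-O(n^2).
\end{equation}

The terms of $Q$, divided by $Q$, form a probability measure $\mu$ on triangles.
Its marginals are $m_x=\partial\log Q/\partial u_x$. By minimality there is an
$m$ with $m_x\ge m$ unless $u_x=U$, and $m_x\le m$ unless $u_x=-U$. Convexity of
$\log Q(y,\cdot)$ and \eqref{bf} give
\[
U\sum|m_x-m|=-\sum m_xu_x\le\log(n^3/6)-\log Q\le2 .
\]
Therefore
\begin{equation}\label{marg}
\sum|m_x-3/n|\le4/U,\qquad\text{and $\mu$ has entropy at least $\log Q$.}
\end{equation}

\step{Step 3: The case $Q\le(1+c)S^3/27$.}
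By \eqref{bf} we have $3h-S=O(\sqrt c)S$. Let $G_j$ consist of the points that
lie in $H_j$ only. A triangle around $y$ has a vertex in each $H_j$, so with
$\mu$-probability $1-O(\sqrt c)$ it has a vertex in each $G_j$. By \eqref{marg},
$|G_j|\ge(1-\eps_0)k$. After relabeling, the claim holds with $o=y$.

\step{Step 4: The case $Q>(1+c)S^3/27$ contradicts \eqref{few}.}
If a halfplane through $y$ has weight $W$, then the triangles around $y$ with
just one vertex in it weigh at most $W(S-W)^2/4\le S^3/27$. So by \eqref{marg}
it contains at least $(1+c/3)k$ points.

Take a vertex of the cell of $y$ in the arrangement of all segments spanned by
$X$. It is a point of $X$ or a crossing. Set aside the one or four points
involved. Every partition of the rest into triangles around $y$ now gives a
Tverberg partition.

Cut the plane by $L$ lines through $y$ into angles, with at most $2n/L$ points in
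each opposite pair of angles. The type $\alpha$ of a triple records the angles of
its points. Let there be $N_\alpha$ triples of this type, of $\mu$-mass
$p_\alpha$. Types of total mass at least $1-1/U$ consist entirely of triangles
around $y$. By \eqref{marg} we can choose integers $k_\alpha\le(1-c^2)kp_\alpha$
for these types, with sum $k'\ge(1-c^2-O(1/U))k$, that use at most a fraction
$1-c^2$ of the points in each angle. The number of ways to choose $k_\alpha$
disjoint triangles of each type is at least
\[
k^{-O(1)}\prod_\alpha\Big(\frac{N_\alpha}{e^2kp_\alpha}\Big)^{k_\alpha}
\ \ge\ (k/e)^{2k'}(1+c)^k\,e^{-O(c^2\log(1/c))k}.
\]
Here we used that $\sum p_\alpha\log(N_\alpha/n^3p_\alpha)\ge\log((1+c)/27)$ by
\eqref{marg}, and that omitting mass $r$ from this sum costs at most
$r\log(1/r)$ by Jensen's inequality.

There remain $3k''$ points, $k''=(c^2+O(1/U))k$, with at least $(1+c/4)k''$ in
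each halfplane through $y$. Number them cyclically around $y$, and cut
$\{1,\dots,k''\}$ into $O(1/c)$ intervals of length at most $ck''/5$. The triangle
$\{i,k''+i',2k''+i''\}$ contains $y$ whenever $i,i',i''$ lie in one interval. This
gives $(k/e)^{2k''}e^{-O(c^2\log(1/c))k}$ completions. Each partition is obtained
at most $\binom k{k''}$ times, and $k'+k''\ge k-1$. So $T(X)>k!^2$.
\end{proof}

\section{Repairs and their winding number}\label{s:wind}

\subsection{Colorings and typical points}

Apply Proposition~\ref{clusters} with $\eps_0\ll\eps$, where $\eps$ is small in
terms of all the constants introduced below. Let $z_j$ be a centerpoint of $G_j$.
For $y$ inside the triangle $z_1z_2z_3$, the \emph{sector} $S_j(y)$ is the open
cone with apex $y$ spanned by $y-z_{j+1}$ and $y-z_{j+2}$. In barycentric
coordinates for this triangle, it consists of the $x$ for which $x_j/y_j$ is the
largest of the three quotients. Note that $G_j\subset S_j(o)$.

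A \emph{coloring} consists of a \emph{root} $x_0\in X$ and a map
$\kappa:X\setminus\{x_0\}\to\Z/3$ with classes of size $k$. A point $x$ of color
$i$ \emph{leans to $j$} at $y$ if $x_j/y_j>x_i/y_i$. The coloring is
\emph{acyclic} if for every $y$ the resulting arrows $i\to j$ form no cycle. We
shall often use the following fact.
\begin{equation}\label{acyc}
\text{A family of vectors $e_j-e_i$ along acyclic arrows, with sum $v$, has at
most $2\|v\|_\infty$ members.}
\end{equation}

\begin{lemma}\label{color}
Acyclic colorings exist. A coloring is acyclic if its classes lie in the sectors
of some point $y'$. In every acyclic coloring, all but $O(\eps_0k)$ points of
$G_j$ have color $j$.
\end{lemma}

\begin{proof}
Each sector of $o$ contains $k+O(\eps_0k)$ points, and a quarter of each $G_i$
has positive $j$th coordinate. So for any root there is a coloring with all
$x_{\kappa(x)}>0$. One that maximizes $\prod x_{\kappa(x)}$ among these is
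acyclic. In the second claim, an arrow $i\to j$ forces $y_j/y'_j<y_i/y'_i$. The
third claim is \eqref{acyc} at $y=o$.
\end{proof}

Fix an acyclic coloring, and delete from $G_j$ all points not of color $j$. Two
sets that are separated by a line can be cut by a line in any prescribed
proportions \cite{StZ}. So for each $j$ there is a generic directed line from
$\conv G_j$ to $\conv G_{j+1}$ with exactly $\lfloor\eps k\rfloor$ points of
each of the two sets on its left. The point $o$ and the set $G_{j+2}$ lie on its
left as well. Let $K$ be the intersection of the three closed left halfplanes,
and let $T_j$ be the part of $G_j$ to the right of both lines that cut it. The
points of the $T_j$ are \emph{typical}. The at most $7\eps k$ other points are
\emph{special}.

Every triangle with one vertex in each $\conv T_j$ contains $K$ in its interior,
since it contains $o$ and its edges miss $K$. Every closed halfplane containing
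$z_j$ contains at least $k/4$ points of $T_j$. The rest of this section applies
to every acyclic coloring in which $T_j$ has color $j$ for each $j$.

A pair $a,b$ of colors $j+1,j+2$ has \emph{type} $j$. Its \emph{inner side} is
the open halfplane to the left of $\overrightarrow{ab}$, and its \emph{outer
side} is the one to the right. It is \emph{good} at points of the inner side and
\emph{bad} at points of the outer side. A set is \emph{rainbow} if its points
have distinct colors.

\subsection{Fans, agents and solutions}

Let $x$ be special and $y\in K$. A \emph{fan} of $x$ consists of one or two points
from each $T_j$. It assigns to $x$ a \emph{part} whose convex hull contains $y$.
This is $\{x\}$ if $y=x$. It is the \emph{ray} $\{x,c\}$ \emph{toward $T_j$} if
$y$ lies on the segment from $x$ to a fan point $c\in T_j$. Otherwise it is the
triangle formed by $x$ and the two fan points that, seen from $y$, are adjacent to
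the direction $y-x$. If both lie in $T_j$, the triangle is a \emph{wedge toward
$T_j$}. If not, the color that they omit is the \emph{role} of $x$. When $x$ has
color $i$ and role $j\ne i$, the triangle is a \emph{conversion} $i\to j$. It is
\emph{soft} if $x$ does not lean to $j$.

Order $T_j$ by direction as seen from $x$ (arbitrarily if $x\in\conv T_j$). For
the color $i$, the \emph{near end} is the counterclockwise end of $T_{i+1}$ and
the clockwise end of $T_{i-1}$. Suppose that $x$ has role $i$ at $y$ for some fan,
and regard it as having color $i$. In $T_{i\pm1}$, the points that fail to form a
good pair with $x$ are then an initial segment from the near end. If both
segments have at most $\beta k$ points, $x$ is \emph{$\beta$-firm of color $i$}
at $y$. We always have $\beta\le\frac1{10}$, so this implies $x\in S_i(y)$.

Fix constants $\rho\ge0$ and $\gamma>0$ with $\rho\ll\gamma$. A \emph{link} is a
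pair of points of different colors that are both special, or consist of a special
point and one of its first $\rho k$ points from a near end.

Let $\pi$ be a uniformly random one of the $k!^2$ partitions of
$X\setminus\{x_0\}$ into rainbow triangles. The \emph{agents} are the root and the
triangles of $\pi$ that have a special vertex. Such a triangle is \emph{tied} if
it contains a link, and \emph{plain} otherwise. We identify a plain agent with
its special vertex.

Next, each special point draws a bounded number of \emph{reserves}. They are
drawn one after another, uniformly from the prescribed ranges, among the typical
points that are not in an agent and have not been drawn before. A \emph{basic
reserve} has as its range a set $T_j$ without $\rho k$ points at each end. A
\emph{reserve of level $\beta$} has as its range the positions in
$(\beta k/2,\beta k]$ from a given end. We use three kinds of fans.
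\begin{itemize}
\item The \emph{basic fan} of a plain agent consists of its two partners in $\pi$
and a basic reserve of its own color. That of the root consists of three basic
reserves.
\item The \emph{wide fan of level $\beta$} takes in each $T_j$ the outer two of
three points: the point of the basic fan, and a reserve of level $\beta$ at
either end.
\item The \emph{narrow fan of level $\beta$ for the color $i$} has reserves of
level $\beta$ at the near ends of $T_{i\pm1}$, and a basic reserve in $T_i$.
\end{itemize}
Role $i$ in one of the last two fans makes $x$ $\beta$-firm of color $i$. A soft
conversion in the basic fan becomes a wedge in the wide fan. If a plain agent or
the root has the same role as in its basic fan, we always use the triangle from
the basic fan. A plain agent is \emph{intact} if its part is its triangle in
$\pi$.

The special vertices of a tied agent $t$ use the narrow fans of level $\gamma$ for
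their own colors. A vertex of $t$ is \emph{at home} if it is typical or its role
is its color. Such vertices lie in their own sectors, so at most one pair of them
fails to be good. If all three are at home and all pairs are good, then $t$ is
\emph{intact} and is its own part. Otherwise $t$ has the following parts.
\begin{itemize}
\item A pair at home whose segment contains $y$ is a \emph{pair segment}.
\item A bad pair at home forms a \emph{pair triangle} with a typical point, to be
chosen later. The color of this point, the \emph{option}, is either color of the
pair. All but $\gamma k$ typical points of that color give a triangle around $y$.
\item Each remaining special vertex takes the part assigned by its fan.
\end{itemize}

\begin{definition}
The \emph{net} of a part $p$ is $\one-\sum_{x\in p\setminus\{x_0\}}e_{\kappa(x)}$.
A \emph{solution} is a point $y\in K$ together with parts at $y$ for all agents,
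of total net $\one$.
\end{definition}

A solution leaves equally many typical points of each color unused. We
\emph{complete} it at random to a Tverberg partition. First choose suitable unused
third vertices for the pair triangles, creating no further links. Then split the
remaining typical points uniformly into rainbow triangles.

Nets change as follows when $y$ moves slightly.
\begin{itemize}
\item[(L)] A segment at $y$ contributes, at nearby points off it, its net minus a
unit vector. A singleton contributes its net minus two unit vectors, or minus one
where it has become a segment.
\end{itemize}
For a plain agent this holds whichever fan it uses nearby. For a tied agent the
only case to check is a bad pair $a,b$ whose vertex $b$ comes home. If $y\ne b$,
then $b$ is on its ray toward the color of $a$. This ray and the pair have the
same net $e_j$, and the pair triangle has net $e_j$ minus a unit vector. If $y=b$,
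the pair triangle adds two points to $\{b\}$.

\subsection{Rules have solutions}

A \emph{rule} prescribes a fan for the root, an \emph{inner fan} for each plain
agent, a constant threshold $s_*$, and a \emph{table} $\omega(l,j)\ne j$. The
table gives the option for pairs of type $j$ when the root has role $l$. It will
depend on $l$ only if the root uses its basic fan. The two \emph{cyclic} tables
are $\omega(l,j)=j\pm1$. A rule may depend on the random choices.

In addition, each agent other than the root is \emph{noisy}, independently, with a
small constant probability, and \emph{quiet} otherwise. The \emph{mode} at $y$ is
\emph{inner} if fewer than $s_*$ of these agents fail to be intact when the inner
fans are used, and \emph{outer} otherwise. In the inner mode we use the inner
fans and the table. In the outer mode,
\begin{itemize}
\item quiet plain agents use their basic fans, except that one of them may keep
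its inner fan,
\item noisy plain agents use their wide fans, of a fixed level $\beta\ge\gamma$,
\item quiet tied agents follow the table, and noisy ones choose their options by
a fair coin.
\end{itemize}
In a \emph{solution of the rule}, each agent uses a fan or an option that it uses
arbitrarily close to $y$.

Cut $K$ into cells by all segments spanned by $X$. On each cell the total net is a
constant vector $v$ with coordinate sum $1$. If anything changes across an edge,
then some agent has a segment there, in one of the two adjacent modes. Keep this
segment and change the other fans and options one at a time. The total nets $V$
obtained on the edge have sum $2$, and each step changes $V$ by a vector
$e_i-e_j$. Put $c_*=\one/3$, and join the values on the two cells by the polygonal
path through the points $V-c_*$. By integrality this path avoids $c_*$.

The \emph{index} of a vertex $y$ of the arrangement is the winding number about
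$c_*$ of the loop obtained by going around $y$. Here $e_1,e_2,e_3$ are taken to be
counterclockwise. Suppose that $y$ is a crossing near which no fan or option
changes, and that passing the two segments in the normal directions $\nu,\nu'$
changes $v$ by $\alpha,\alpha'$. We call $\alpha,\alpha'$ the \emph{jumps}. The
loop is then homotopic to a parallelogram, so
\begin{equation}\label{index}
\text{the index is $0$ or has the sign of $\det(\nu,\nu')\det(\alpha,\alpha')$.}
\end{equation}

\begin{lemma}\label{exist}
With probability at least $1-\exp(-k^{1/5})$ the following holds. Every point
outside the interior of $K$ is missed by at least $\eps^2k/2$ triangles of $\pi$,
and every rule has a solution at a vertex of positive index.
\end{lemma}

\begin{proof}
For each line defining $K$, about $\eps^2k$ triangles of $\pi$ lie on its left.
So the first claim follows from concentration for random permutations.

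\step{Step 1: A vertex $y$ of nonzero index carries a solution.}
There are two segments or a singleton at $y$, since otherwise the loop retraces
itself. Keep them, and let $M$ be the set of total nets at $y$ under the choices
that occur nearby. It is a Minkowski sum of pairs that differ by some $e_i-e_j$.
Hence it consists of all integer vectors of sum $3$ in some box with integer
bounds. Suppose that $\one\notin M$, and put $\Delta=\conv\{e_1,e_2,e_3\}$. Then
$c_*\notin\conv M-c_*-\Delta$, because no point of $\conv M$ has all coordinates
in $[\frac23,\frac53]$. Also $c_*\notin V-2\Delta$ for $V\in M$. By (L), the loop
lies in the first convex set, except for its excursions to the values on cells.
Each excursion lies in a set of the second kind, and can be replaced by its
chord. So the index is $0$, a contradiction.

\step{Step 2: The indices add up to $1$.}
Consider a generic $y\in\partial K\cap S_1(o)$. We ignore the root, the
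exceptional quiet agent, and the $O(\eps_0k)$ agents that have a point of some
color $j$ outside $G_j$. Every other part has a vertex of color $1$, since
$\conv(G_2\cup G_3)$ misses $S_1(o)$. At least $\eps^2k/3$ of these parts are not
rainbow. Let $f$ of them have two or more vertices of color $1$, whatever the
table is. The rest are conversions between $2$ and $3$ that are not soft, which
all go in the same direction, and $g$ further parts. These are pair triangles,
soft conversions between $2$ and $3$, and wedges of points of color $1$.

We claim that $g=O(f+k^{2/3})$, with a constant independent of $\eps$. Call a
conversion useful if it starts from color $1$ or is soft. Let $g_0$ be the number
of agents that have a bad pair at home, or are plain and make a useful conversion
in their basic fan. Over the noise, each of them contributes to $f$ with
probability bounded below. So $g_0=O(f+k^{2/3})$. Any part counted by $g$ that
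comes from another agent is due to a reserve of level $\gamma$ or $\beta$ that
forms a bad pair with its special point $x$. Then $x$ belongs to the set $F$ of
points for which at least $\gamma k/2$ possible partners cause a useful
conversion. This set is not random, and a constant fraction of it is plain with
such a partner. So $|F|=O(g_0+k^{2/3})$. By Azuma's inequality these estimates
fail with probability $\exp(-\Omega(k^{1/3}))$, and only $O(k^2)$ cells meet
$\partial K$. This proves the claim.

Thus on $\partial K\cap S_j(o)$ we have $v_j\le O(\eps_0k)$ and
$\|v\|=\Omega(\eps^2k)$. Identify the two planes linearly, with $z_j-o$ pointing
along $e_j-c_*$. Then $v-c_*$ never points along $y-o$, so it winds once along
$\partial K$.
\end{proof}

\subsection{The weight of a partition}

Given a family of solutions, the \emph{weight} of a Tverberg partition $\tau$ is
$k!^2$ times the expected number of them that are completed to $\tau$. A part is
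\emph{visible} unless it is a rainbow triangle without the root. Every agent that
is not intact has a visible part.

Suppose we prescribe which $h$ parts of $\tau$ are intact agents and which $g$
parts come from the other agents. Then $\pi$ must contain the former, and the
completion must produce the remaining $k+1-g-h$ triangles. These events cost a
factor
\[
\Big(\frac{(k-h)!}{k!}\Big)^2\frac1{(k+1-g-h)!^2}\ \le\ \frac{k^{2g-2}}{k!^2}.
\]
The $g$ parts have $\sum(|p|-1)=2g-2$, so we allot a factor $k^{|p|-1}$ to each.
Given all earlier choices, a prescribed partner, basic reserve or third vertex has
probability at most $(1+O(\gamma))/k$. A prescribed reserve of level $\beta$ has
probability at most $3/(\beta k)$.

A part of a tied agent is \emph{stray} if it is visible and contains no link. It
requires a link in the agent, of which it shows at most one endpoint. This costs a
factor $O(\eps+\rho)$, after summing over the places in $\tau$ where the other
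special vertices of the agent may be. A third special vertex next to a link costs
$O(\eps)$ in the same way. Since $\eps,\rho\ll\gamma$, we obtain the following
bound.
\begin{itemize}
\item[(W)] The weight of $\tau$ is at most the product of the numbers
$w(p)+O(\gamma)$ over its visible parts. A basic fan, or a pair that is a link,
contributes at most $1$ to $w(p)$. Another fan of level $\beta$, for a plain agent
or the root, contributes $O_\beta(1)$. Stray parts are included in the term
$O(\gamma)$. Conditions on the noise multiply these contributions by their
probabilities.
\end{itemize}

Let $\gamma\ll\eta\ll1$. A \emph{standard rule} has basic fans as inner fans and
for the root, noise of probability $\eta$ and level $\frac1{10}$, and a threshold
chosen uniformly from the integers in $[1/\eta,2/\eta]$. Its table is arbitrary. A
\emph{standard solution} is a solution of such a rule, where the agents that
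follow the table may use any options.

For each $\tau$, designate one part that is a non-rainbow triangle containing a
link, or failing that, a soft conversion, if there is one. Here the root's part is
not considered. A solution is \emph{clean} if it has no stray part and no wedge of
a plain agent, the mode is constant near $y$, and the agents that own its segments
and its designated part are quiet.

\begin{lemma}\label{weight}
The standard solutions give each $\tau$ weight at most $1+O(\eta)$. Those that are
not clean give it weight $O(\eta)$.
\end{lemma}

\begin{proof}
A wedge has $w=O(\eta)$ unless it is a pair triangle. Other triangles have
$w\le1$, and segments and singletons have $w\le1+O(\eta)$. This suffices if at
most $7/\eta$ visible parts are not wedges of plain agents. If there are more, the
mode is outer. Then soft conversions, wedges and pair triangles contribute at most
$1-\eta/3$ each. If there are $f$ of them, then by \eqref{acyc} there are only
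$O(f+1)$ visible parts. Since $\gamma\ll\eta$, the first bound follows.

Each way of not being clean costs a further factor $O(\eta)$. For the mode, this
is because the threshold is random. For stray parts, the sum over their position
is $O(\gamma/\eta)$.
\end{proof}

\section{Reduction to tame sets}\label{s:tame}

\begin{definition}
$X$ is \emph{$\zeta$-tame} if there are a coloring with special root $x_0$, in
which $T_j$ has color $j$ for each $j$, and points $y',y''\in K$ with the
following properties. At both points, all other special points are $\zeta$-firm of
their own colors. The root is $\zeta$-firm of one color at $y'$ and of another
color at $y''$.
\end{definition}

\begin{proposition}\label{tame}
For every small $\zeta>0$, if $\eps\ll\zeta$ and $k$ is large, then $X$ is
$\zeta$-tame.
\end{proposition}

\begin{proof}
Take $\rho=0$ and $\eps\ll\gamma\ll\eta\ll1/s_*\ll\theta\ll\zeta$.

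\step{Step 1: Standard solutions use up almost all partitions.}
Call $\tau$ \emph{loose} if one of the following holds.
\begin{itemize}
\item It has a wedge, or a non-rainbow triangle without the root that contains a
link.
\item Its segments are two rays toward the same $T_j$, or two links of the same
type, or a link of type $j$ and a ray toward some $T_i$ with $i\ne j$.
\end{itemize}
In the second case the two jumps are parallel for at least one cyclic table. Now
pick a cyclic table at random, and select one solution of positive index of the
standard rule. By Lemma~\ref{weight}, this gives weight at most $1+O(\eta)$ to all
partitions, and at most $\frac12+O(\eta)$ to the loose ones. By Lemma~\ref{exist}
and \eqref{few}, there are only $O(\eta)k!^2$ loose partitions. In the same way,
the number $N$ of all standard solutions satisfies $\mathbb EN\le1+O(\eta)$, and so
\begin{equation}\label{unique}
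\mathbb E\big(N\cdot1_{N\ge2}\big)=O(\eta).
\end{equation}

\step{Step 2: One point at which all points are firm.}
Use wide fans of level $\zeta/2$ as inner fans, for the root, and for the noise.
Take noise probability $\theta$, threshold $s_*$ and a cyclic table.

Solutions near which the inner mode occurs have $O(s_*)$ visible parts. By (W)
they give weights $O_{s_*}(1)$. So by Step 1 and \eqref{few} it is unlikely that
one of them is loose or has a stray part. Now consider a solution near which only
the outer mode occurs, or one near which both modes occur and which is neither
loose nor has a stray part. Let $f$ count its wedges, pair triangles and stray
parts, and the plain agents that would form a wedge if they were noisy. Each of
these costs a factor $1-\theta/3$. By \eqref{acyc}, there are $O(f+1)$ visible
parts, and $f=\Omega(s_*)$. So such solutions give weights
$O_\zeta(e^{-\Omega(\theta s_*)})$, and by \eqref{few} they are unlikely too.

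Thus with probability at least $0.9$ there is a solution of positive index in the
inner mode that is not loose and has no stray part. If it has a singleton $\{x\}$,
then all other special points are firm at $x$, and their roles give classes of
size $k$. Two suitable points close to $x$ then show that $X$ is tame.

Otherwise the solution is at a crossing. Let $y_1$ be a nearby point on the side
of each segment on which no wedge or pair triangle is formed. At $y_1$ all tied
agents are intact, and each special point $x$ is $\zeta/2$-firm of some color
$\kappa'(x)$. Extend $\kappa'$ to the typical points by $\kappa$. The total net at
$y_1$ is $\one-e_j-e_m$, for some $j$ and $m$.

Suppose that $j=m$, say $j=3$. As the solution is not loose, its segments are rays
toward $T_1$ and toward $T_2$. For the normals that point away from $y_1$ we have
$\det(\nu,\nu')<0$. The jumps are $e_3-e_1$ and $e_3-e_2$, with positive
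determinant. This contradicts \eqref{index}.

So the total net at $y_1$ is $e_l$, where $\{j,m,l\}=\Z/3$. Hence the classes of
$\kappa'$ have size $k$, except that class $l$ has size $k+1$. By \eqref{acyc},
$\kappa'$ and $\kappa$ differ in at most two points, and $\kappa'$ is determined
by $l$. In (W) we now count the parts of these points as visible.

\step{Step 3: A solution that is rainbow for $\kappa'$.}
Consider the points at which all tied agents are intact and all other agents have
role $\kappa'$ in their basic fans. They form a convex polygon around $y_1$, which
lies inside $K$ by Lemma~\ref{exist}. Each edge lies on a $\kappa'$-rainbow
segment. If this segment lacks color $i$, then it misses the closure of
$S_i(y_1)$. So as the boundary passes through $S_l(y_1)$, it changes at some
vertex from an edge lacking $j$ to an edge lacking $m$. This vertex gives a
standard solution all of whose parts are $\kappa'$-rainbow.

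\step{Step 4: A second point.}
Draw new noise, of probability $\theta$ and level $\zeta$, and keep the threshold.
For the plain agents in the inner mode, and always for the root, choose the fans
as follows. If $\kappa'(x)=l$, use the wide fan of level $\zeta$. If not, use the
narrow fan of level $\zeta$ for the color $\kappa'(x)$, but keep each point of the
basic fan that is closer to the near end than the reserve. Pairs of type $j$ get
option $m$, and pairs of type $m$ get option $j$. As in Step 2, we may assume that
there is a solution of positive index, near which the inner mode occurs, that is
not loose and has no stray part.

Suppose that one of its parts is not $\kappa'$-rainbow. Put the $O(s_*)$ reserves
of level $\zeta$ that it uses into the basic fans, in exchange for the partners or
basic reserves of the same colors. For the new data it is a standard solution. The
basic roles at $y_1$ have not changed, because these reserves are more than
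$\zeta k/2$ places from either end. So Step 3 gives another standard solution. The
new data and the solution determine the old data up to boundedly many choices and
the displaced points, and each exchanged reserve had probability at most
$3/(\zeta k)$. By \eqref{unique}, this case has probability $O_{s_*}(\eta)$.

Suppose next that all parts are $\kappa'$-rainbow and that the outer mode also
occurs nearby. Then $s_*-O(1)$ plain agents are intact only because they are
quiet. As before, this is unlikely.

So there is a $\kappa'$-rainbow solution of positive index in the inner mode. If
it has a singleton, then $X$ is tame as in Step 2. Otherwise its segments lack the
colors $j$ and $m$. By our choice of fans and options, the jump across such a
segment is $\pm(e_j-e_m)$, unless it is the ray that bounds the wedge of a point
$x$ with $\kappa'(x)=l$ on the far side. By \eqref{index} such a ray occurs. At a
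suitable point $y''$ just beyond it, $x$ is $\zeta$-firm of a color other than $l$,
while all other special points are $\zeta$-firm of their colors $\kappa'$. Take
$x$ as the root, $\kappa'$ on the other points, and $y'=y_1$.
\end{proof}

\section{The tame case}\label{s:exact}

Choose absolute constants $\zeta\ll\gamma\ll\eta\ll1$, where $\gamma$ and $\eta$
are unrelated to those in the previous proof, and put $\rho=3\zeta$. We use the
coloring and the points $y',y''$ given by Proposition~\ref{tame}. The coloring is
acyclic by Lemma~\ref{color}, and we may take $y',y''$ generic. Let $P$ be the
intersection of the triangles of $\pi$, and let
\[
\delta=\Pr(P=\emptyset).
\]
By Helly's theorem, either $\delta=0$ or $\delta\ge k^{-6}$.

\subsection{Rainbow triangles with a common point}

\begin{definition}
A Tverberg partition, with common point $y$, is \emph{ordinary} if all parts
without the root are rainbow and the following holds. Suppose that its segments
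have types $j\ne m$ and outer normals $\nu,\nu'$, and that the root's part is
$\{x_0,u,u'\}$ with $u,u'$ of colors $j,m$. Then $\det(\nu,\nu')$ and
$\det(u-y,u'-y)$ have the same sign.
\end{definition}

\begin{lemma}\label{basic}
There are at least $(1-(1+\eta)\delta)\,k!^2$ ordinary partitions.
\end{lemma}

\begin{proof}
Call a pair of type $j$ \emph{dangerous} if it is bad at $y'$ and some point of
color $j$ lies on its outer side. A rainbow triangle without a dangerous pair is
oriented counterclockwise. Let $y$ be a vertex of $P$ at which edges $s,s'$ of two
triangles cross, let $u,u'$ be the opposite vertices, and let $C$ be the tangent
cone of $P$ at $y$. Call $y$ \emph{twisted} if the segment $uu'$ meets the
reflection of $C$ in $y$. Call $\pi$ \emph{regular} if $P\ne\emptyset$, no triangle
of $\pi$ contains a dangerous pair, and no vertex is twisted.

\step{Step 1: Regular $\pi$ give distinct ordinary partitions.}
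If $x_0\in P$, add the part $\{x_0\}$. Otherwise, attach to each point $y$ of an
edge of $P$ the halfline with direction $y-u$, where $u$ is the opposite vertex of
the triangle. Interpolate the directions linearly at the vertices. As no vertex is
twisted, none of them points into $P$. So these halflines cover the exterior of
$P$ with degree $1$, and $x_0$ is covered with positive orientation from some
$y\in\partial P$. Remove the one or two opposite vertices from their triangles and
join them to $x_0$. This is an ordinary partition with common point $y$. It
determines $\pi$ by the colors, unless two removed vertices have the same color. In
that case only one way of returning them has positive orientation.

It remains to show that $\pi$ has $P\ne\emptyset$ without being regular with
probability at most $\eta\delta$. Call a typical point \emph{central} if, seen from
$y'$, it is more than $\zeta k$ places from both ends of its set $T_j$. All pairs
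with a central point are good at $y'$. At least $k/2$ triangles of $\pi$ are
\emph{central}, that is, have only central vertices.

\step{Step 2: Dangerous pairs.}
Suppose that $P\ne\emptyset$, and let $ab$ be the first dangerous pair of $\pi$ in
some fixed order. Among the points of the third color, let $c$ be the one farthest
out on its outer side. It lies in the triangle $aby'$. The central points of the
other two colors are farther out than $y'$, and hence than $c$. Since
$P\ne\emptyset$, some partner of $c$ is not farther out than $c$, so it is not
central. Exchange $c$ with the corresponding vertex of any central triangle. Then
$P$ becomes empty, and $ab$ is still the first dangerous pair. There are
$O(\zeta k)$ ways to undo this. So this case has probability $O(\zeta)\delta$.

\step{Step 3: Twisted vertices.}
Suppose that $\pi$ has no dangerous pair and that $y$ is twisted. Write
$s=a\bar a$ and $s'=b\bar b$, where $a,b$ span $C$. We may assume that the
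counterclockwise order around $y$ is $a,b,u,\bar a,\bar b,u'$, and that
$a,u,\bar a$ have colors $1,2,3$. The colors of $(\bar b,u',b)$ are then $(2,3,1)$,
$(1,2,3)$ or $(3,1,2)$.

In the first two cases, each of $s,s'$ has a point of the third color on its outer
side. So both are good at $y'$, and $y'\in C$. In the first case, the line $yy'$
separates $b,u,\bar a$ from $\bar b,u',a$. It thus splits all three sectors of
$y'$, which is impossible. In the second case, the halfline from $y'$ through $y$
meets the segment $uu'\subset S_2(y')$. But it also meets $s$, which misses
$S_2(y')$.

So $u',u$ have colors $1,2$, and $C$ lies on the outer side of this pair. Exchange
$u'$ and $u$ with the corresponding vertices of any central triangle. The new
opposite vertices are again on the inner sides of $s$ and $s'$. If the new third
vertex for $u'u$ is on its inner side, then $P$ has become empty. If not, $u'u$ is
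dangerous. To undo the exchange it suffices to know the new triangle containing
$u'u$, because $y$ is the point closest to the line $u'u$ in the intersection of
the other triangles. If $y\in K$, then $u$ or $u'$ is special, which leaves
$O(\eps k)$ choices. By Step 2 and Lemma~\ref{exist}, this case has probability at
most $O(\eps)\delta+\exp(-k^{1/5})$. It does not occur at all if $\delta=0$.
\end{proof}

By \eqref{few} we now have $\delta\ge k^{-6}$, and
\begin{equation}\label{rest}
\text{at most $(1+\eta)\,\delta\,k!^2$ Tverberg partitions are not ordinary.}
\end{equation}

\subsection{Rainbow triangles without a common point}

From now on we use standard rules, with at most one \emph{flip}. To flip a quiet
plain agent toward $T_m$, where $m$ is not its color, is to add to its basic fan,
in both modes, a reserve of level $\frac1{10}$ from the end of $T_m$ opposite to
the near end. We do so only if its partner in $T_m$ comes before this reserve. The
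ray to this reserve is the \emph{far ray}. A rule is \emph{legal} if
\begin{itemize}
\item for $\{j,m,l\}=\Z/3$ it never has both $\omega(l,j)=m$ and $\omega(l,m)=j$,
and
\item $\omega(i,m)=i$ if an agent of color $i$ is flipped toward $T_m$.
\end{itemize}
Tameness enters through the next lemma.

\begin{lemma}\label{top}
In each solution of such a rule, one of the following holds.
\begin{itemize}
\item[\rm(a)] For some color $m$, only pair segments and pair triangles can have a
net with positive $m$th coordinate.
\item[\rm(b)] The root's part is a singleton or a ray toward some $T_m$. For the
two colors other than $m$, only the root's part, pair segments and pair triangles
can have a net with positive coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
The root has different roles at $y'$ and $y''$. So some point $y_1$ between them
lies on a ray $\{x_0,c_0\}$ of its basic fan, say with $c_0\in T_3$. At $y_1$ all
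other special points are $2\zeta$-firm, so all pairs that are not links are good.
This includes all pairs containing $c_0$, since the line $x_0c_0$ has at least
$\rho k-1$ points of $T_3$ on each side.

Form the sectors $S_1,S_2,S_3$ of $y_1$ with $c_0$ in place of $z_3$. They contain
the color classes. Consider a part that comes from the fan of a point other than
the root and lacks the color $m$. It contains no link, so its convex hull misses
the closure of $S_m$. The same is true for a part of the root that has no typical
point of color $m$, except along the segment $y_1x_0$, which lies in the closures
of $S_1$ and $S_2$. So (b) holds on this segment, with $m=3$, and (a) holds
elsewhere.
\end{proof}

\begin{lemma}\label{new}
If $P=\emptyset$, then no solution of positive index of a legal rule is ordinary.
\end{lemma}

\begin{proof}
Consider an ordinary solution at $y$. All but two agents other than the root are
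intact in their basic fans, so the mode near $y$ is inner. Some triangle of $\pi$
misses $y$, although its parts are rainbow. Thus it is either the flipped agent on
its far ray, or a tied agent with a bad pair, one point of which is on its ray
toward the color of the other. Let this ray have type $j$, and let its special
point have color $i$. Crossing it from the inner to the outer side turns a wedge or
pair triangle, of net $e_j-e_{i'}$ say, into a conversion $i\to j$. So the jump is
$\alpha=e_{i'}-e_i$, with $i,i'\ne j$.

If the other segment is a ray of the root, then it has net $\one-e_j$. All cells
near $y$ then have $v_j=1$, the loop has $j$th coordinate at least $\frac23$, and
the index is $0$.

Otherwise the root has a role $l$, and the other segment has type $m$, where
$\{j,m,l\}=\Z/3$. By Lemma~\ref{top}(a) it is a pair segment. Its jump is
$\alpha'=e_m-e_{\omega(l,m)}$. Since $\alpha$ is a multiple of $e_m-e_l$, a
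nonzero index requires $\omega(l,m)=j$ and $\alpha\ne0$. Then legality excludes
$i=l$, $i'=m$. So $\alpha=e_l-e_m$ and $\alpha'=e_m-e_j$, and
$\det(\alpha,\alpha')=-3\det(e_j-c_*,e_m-c_*)$. As the solution is ordinary,
$\det(\nu,\nu')$ has the sign of $\det(e_j-c_*,e_m-c_*)$. By \eqref{index} the
index is not positive.
\end{proof}

Call a partition \emph{rigid} if it has no wedge, no non-rainbow triangle without
the root contains a link, and its two segments are
\begin{itemize}
\item a link of some type $m$ and a ray toward $T_m$, or
\item two links whose types differ from each other and from the root's role.
\end{itemize}
A rainbow ray of type $j$ is \emph{soft} if its special point is not the root and
does not lean to $j$. A far ray is never soft. We divide the partitions that are
not ordinary into three classes. The class $\mathcal F_1$ consists of the rigid
ones with a soft conversion, $\mathcal F_2$ of the other rigid ones with a soft
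ray, and $\mathcal F_0$ of the rest.

\begin{lemma}\label{class}
Let $P=\emptyset$, and let $\sigma$ be a clean solution of positive index for a
cyclic table.
\begin{itemize}
\item[\rm(a)] If $\sigma$ is in $\mathcal F_0$, then for some legal table it is
not a solution of positive index.
\item[\rm(b)] If $\sigma$ is in $\mathcal F_1$ and has a soft conversion $i\to j$,
then no other restriction is needed to flip this agent toward the third color.
\item[\rm(c)] If $\sigma$ is in $\mathcal F_2$, then the root's role is the type of
the soft ray.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (b) holds because in a soft conversion the partner in $T_m$ comes before the
direction of $z_m$, and the added reserve comes after it. The same is true for a
soft ray. For (a) and (c), note that some part without the root is not rainbow,
since otherwise the point of a clean solution lies in $P$.

Suppose that $\sigma$ is not rigid. If it has a pair triangle, the other cyclic
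table changes the option of the designated one. If it has none, then it has a pair
segment by Lemma~\ref{top}. Indeed, in case (b) of that lemma all other parts would
otherwise be rainbow. If the segments are a link of type $m$ and a ray that is not
toward $T_m$, or two links of the same type, then a cyclic table makes the jumps
parallel. If they are links of types $j\ne m$ and the root has role $l\in\{j,m\}$,
then the legal choice $\omega(l,j)=m$, $\omega(l,m)=j$ does.

Now let $\sigma$ be rigid. Case (b) of Lemma~\ref{top} would again make all parts
without the root rainbow. So case (a) holds, with $m$ the type of a pair segment,
and all other nets have $m$th coordinate $0$. Hence both segments are rainbow apart
from the root, and there are conversions, all of them between the other two colors
$i$ and $j$. If the nets of the segments and of the root's part add up to $\one$,
then both $i\to j$ and $j\to i$ occur. By acyclicity one of them is soft, so
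$\sigma$ is in $\mathcal F_1$. Otherwise, up to the names of $i$ and $j$, the root
has role $j$, a point of color $i$ is on a ray of type $j$, and there is a
conversion $j\to i$. By acyclicity, the conversion or the ray is soft.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Whenever $P=\emptyset$ and the conclusion of Lemma~\ref{exist} holds, select a
solution $\sigma$ of positive index for the standard rule with a fixed cyclic
table. By Lemma~\ref{new} it is not ordinary. Let $M_i$ be the probability that
$\sigma$ is selected and lies in $\mathcal F_i$, and let
$N_i=|\mathcal F_i|/k!^2$. Then
\begin{equation}\label{sum}
M_0+M_1+M_2\ge(1-\eta)\delta .
\end{equation}
Comparing this with \eqref{rest} and Lemma~\ref{weight} gives three facts.
\begin{itemize}
\item $N_i\le M_i+O(\eta\delta)$ for each $i$.
\item The probability that $\sigma$ is selected and is not clean is
$O(\eta\delta)$.
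\item The probability that $\sigma$ is selected and has a \emph{rival}, that is,
another standard solution that is not ordinary, is $O(\eta\delta)$.
\end{itemize}

\step{The class $\mathcal F_0$.}
A clean $\sigma$ in $\mathcal F_0$ has a rival, by Lemmas~\ref{class}(a),
\ref{exist} and~\ref{new}. So $M_0$ and $N_0$ are $O(\eta\delta)$.

\step{The class $\mathcal F_1$.}
Let $\sigma$ be clean, with designated soft conversion $i\to j$. Flip its agent $x$
toward $T_m$, where $m$ is the third color, and use the cyclic table with
$\omega(\cdot,m)=i$. This rule is legal, so it has a solution $\sigma'$ of positive
index that is not ordinary. At the point of $\sigma$, the agent $x$ now forms a
wedge. So $\sigma'$ is a rival, unless $x$ forms a wedge or its far ray in
$\sigma'$.

By the proof of Lemma~\ref{weight}, solutions of these two kinds give weights
$O(1)$. Here we sum over the parts that may belong to $x$, and use that every other
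wedge of a plain agent costs $O(\eta)$. Those with a far ray that are not clean
give weights $O(\eta)$. If $x$ forms a wedge, then $\sigma'$ is not rigid. If it
forms its far ray and $\sigma'$ is clean, then $\sigma'$ is not rigid either,
because the far ray and a link of type $m$ both have the jump $e_m-e_i$. Hence
$M_1=O(\eta\delta+N_0)$. So $M_1$ and $N_1$ are $O(\eta\delta)$.

\step{The class $\mathcal F_2$.}
Let $\sigma$ be clean, with a soft ray of type $j$ from $x$ toward $T_m$. Flip $x$
toward $T_m$, and use a table with $\omega(l,i)=l$ whenever $i\ne l$. This rule is
legal. At the point of $\sigma$ the ray now bounds a wedge, and has the jump
$e_j-e_m$. The root has role $j$ by Lemma~\ref{class}(c), so the pair segment has
the jump $e_m-e_j$. Thus the index there is $0$. A solution of positive index is
therefore a rival, or contains the wedge or the far ray of $x$. In the last two
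cases it is not in $\mathcal F_2$, since a rigid partition has no wedge and at most
one ray, and a far ray is not soft. Hence
$M_2=O(\eta\delta+N_0+N_1)=O(\eta\delta)$.

\medskip
All implied constants in this proof are absolute, and $\delta>0$. For small $\eta$
this contradicts \eqref{sum}. So \eqref{few} is impossible for large $k$.
\end{proof}

\end{document}
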